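# Infinitely many windows of in–out intermittency in PDE and ODE models

Claude

*Autonomous unpublished manuscript*

## Abstract

Covas, Tavakol, Ashwin, Tworkowski and Brooke found in–out intermittency numerically in mean-field dynamo models, and suggested that it might occur on infinitely many parameter intervals. We prove that this happens for an open set of $\alpha^2$ dynamos in a periodic box, and for all their Galerkin truncations. As the dynamo number approaches a critical value, in–out and on–off intermittency alternate infinitely often. In each interval the attractor carries a physical measure, which is unique up to symmetry. The $n$-th in–out window lies at distance of order $n^{-2}$ from the critical value and has width at least of order $n^{-3}$. Both types of intermittency therefore occupy a positive fraction of the nearby parameters.

**A trajectory of a symmetric system may repeatedly approach the symmetric states and burst away from them. In on–off intermittency one chaotic attractor governs both stages. In in–out intermittency the approach follows a chaotic saddle, while the departure is locked to a periodic orbit. Simulations find the second behaviour in narrow parameter windows, so it matters whether such windows are rare. Here we exhibit a mechanism, stable under symmetric perturbations, that produces infinitely many of them, and we show that it operates in the mean-field dynamo equation.**

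## I. Introduction

On–off intermittency [1] arises when a chaotic attractor in an invariant submanifold $N$ is transversely unstable. Ashwin, Covas and Tavakol [2] showed that feedback from the transverse variables allows a different behaviour, in–out intermittency, in which different invariant sets attract trajectories to $N$ and repel them from it.

Covas et al. [3] gave numerical evidence for it in dynamo PDEs and in a twelve-dimensional truncation. In the truncation they located it in one small parameter interval. Appealing to the windows conjecture of Barreto et al. [4], they suggested that there could be infinitely many such intervals.

Later work includes a Fokker–Planck description [5] and numerical examples in delay equations [6]. There are rigorous results on on–off intermittency in skew products [7,8], but a skew product cannot have a periodic "out" phase of this kind [2]. We know of no earlier proof of infinitely many in–out windows in any family.

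We use a strong form of the definitions in [2]. Let $N$ be the fixed set of a reflection symmetry. We call a system *intermittent* in a trapping region if it has an invariant probability measure $\nu$, with support $A$, satisfying the first two conditions below. The third distinguishes the two types.

1. Up to the reflection, Lebesgue-almost every trajectory in the region has $\omega$-limit set $A$ and time averages given by $\nu$. In particular, $A$ is a minimal Milnor attractor.
2. We have $\nu(N)=0$, but $A_0=A\cap N$ is the whole maximal invariant set of the region within $N$.
3. The intermittency is *on–off* if $A_0$ is a hyperbolic chaotic attractor within $N$ that is transversely unstable on average. It is *in–out* if $A_0$ contains a transversely attracting horseshoe $\Lambda$ and a transversely unstable periodic orbit $P$ that attracts almost every point of the region within $N$.

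In the in–out case every neighbourhood of $P$ or $\Lambda$ has positive $\nu$-measure. Typical trajectories therefore show, with positive frequency, arbitrarily long phases of periodic locking with exponential transverse growth, and arbitrarily long phases of chaotic transverse decay. These are the phase-space signatures used in [3].

Our aim is to establish infinitely many windows, first for a planar map, then for ODEs, and finally for a dynamo PDE. The new ingredient is an order-preserving form of feedback. It prevents unstable curves from folding as they pass from the "in" phase to the "out" phase, and it does so in all windows at once.

The other tools are known. Windows accumulating at a saddle-node were studied in [9,10], and windows of circle coverings in [11]. We use the standard curves and holonomy arguments of the theory of mostly contracting systems [12], Franks' semiconjugacy [13], and a drift estimate of the kind used in stochastic persistence [14]. The passage to the PDE follows the realization method of Poláčik and Dancer [15].

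## II. In–out windows in mean-field dynamo models

### A. The model and the main result

We take the mean-field equation with no mean flow and unit diffusivity,
$$\partial_t\mathbf B=\nabla\times\big(D\,\alpha(\mathbf r,\mathbf B)\mathbf B-\nabla\times\mathbf B\big),\tag{1}$$
for divergence-free fields of zero mean on $(\mathbb R/2\pi\mathbb Z)^3$. Here $D$ is the dynamo number. The tensor $\alpha$ is smooth, even in $\mathbf B$ and $\pi$-periodic in $r_3$. The shift $r_3\mapsto r_3+\pi$ is then a symmetry, and its fixed set $N$ is invariant. The ODE models are the Galerkin truncations of (1) to wave vectors of length at most $\kappa$, for any $\kappa\ge1$.

**Theorem 1.** *There is a tensor $\alpha$ for which (1), and each of its truncations, has the following properties. For $D$ near some value $D_*$ there is a locally attracting six-dimensional invariant manifold containing a trapping region. There are pairwise disjoint open intervals $W_n,W_n'$, defined for all large $n$, such that:*

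*(i) for $D\in W_n$ the flow in this region is in–out intermittent, and $P$ has period $n$ under the return map;*

*(ii) for $D\in W'_n$ it is on–off intermittent;*

*(iii) both intervals lie at distance comparable to $n^{-2}$ from $D_*$, and have length at least a constant times $n^{-3}$.*

*Hence $\bigcup W_n$ and $\bigcup W_n'$ both have positive lower density at $D_*$. The conclusions hold for every tensor with the same symmetries that is close to $\alpha$ in a suitable $C^r$ norm on a bounded set of field strengths.*

Lebesgue measure here means that of the invariant manifold. Below, $K$ and $k$ denote large and small positive constants that may change from line to line.

### B. A planar map and its ingredients

Let $\mathbb T=\mathbb R/\mathbb Z$, $M=\mathbb T\times[-2,2]$ and $N=\{y=0\}$. Let $T$ be a smooth circle covering of degree $d\geq2$, and $g$ a smooth periodic function, with
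$$T'>0,\qquad |g|<2,\qquad T'+g'>2.\tag{2}$$
Define
$$F_*(x,y)=\Big(T(x+y^2),\ y\exp\frac{g(x+y^2)-2y^2}{20}\Big).\tag{3}$$
This maps $M$ into its interior. Let $\mathcal U$ be a small $C^4$ neighbourhood of $F_*$ among maps commuting with $y\mapsto-y$. For $F=(F_1,F_2)\in\mathcal U$ write
$$f=F|_N,\qquad \phi(x)=2\log\partial_yF_2(x,0).$$
Thus $\phi$ is the transverse growth rate of $y^2$, and it is close to $g/10$.

We work in $y>0$, lift $x$ to $\mathbb R$, and use the coordinates $(x,w)$, where
$$s=y^2,\qquad w=x+10\log s .$$
The phase space is then a half-plane. Distances are measured in these coordinates, and the *length* of a curve means its extent in $w$.

**Lemma 1.** *For any two points, $F\tilde\xi-F\xi=(m_{ij})(\tilde\xi-\xi)$ with*
$$k\le m_{11},m_{21}\le K,\qquad k\bar s\le m_{12},\,m_{22}-1\le K\bar s,\qquad k\le\det(m_{ij})\le m_{11}(1-k\bar s),\tag{4}$$
*where $\bar s$ is the mean of $s$ on the segment joining them. The derivative $DF$ satisfies (4) with $\bar s=s$. The logarithms of its entries are Lipschitz, and those of $m_{11},m_{21},m_{22}$ have $w$-derivative $O(s)$.*

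*Proof.* Put $\hat x=x+s$. The map $F_*$ reads
$$x'=T(\hat x),\qquad w'=w+(T-\mathrm{id}+g)(\hat x)-s.$$
Along the segment, $\Delta s=\sigma(\Delta w-\Delta x)$ with $\sigma=\bar s/10\le0.4$. The mean value theorem gives
$$(m_{ij})=\begin{pmatrix}t_1(1-\sigma)&t_1\sigma\\ t_2(1-\sigma)+\sigma&1+(t_2-1)\sigma\end{pmatrix},\qquad \det=t_1(1-2\sigma),$$
where $t_1\ge\min T'>0$ and $t_2\ge\min(T'+g'-1)>1$. This proves (4) for $F_*$.

In the coordinates $(x,w)$, the components of $F-F_*$ are $C^3$-small functions on $M$ that are even in $y$. Since $\partial_w=\frac1{20}y\partial_y$, the first column changes by $o(1)$ and the second by $o(1)\bar s$ as $\mathcal U$ shrinks. This preserves (4), because $\det-m_{11}=m_{11}(m_{22}-1)-m_{12}m_{21}$ changes by $o(1)\bar s$.

Finally, for $DF$ the functions $m_{11}$, $m_{21}$, $m_{12}/s$ and $(m_{22}-1)/s$ are positive and $C^1$ on $M$, and the first two are $C^2$ and even in $y$. This gives the last assertion. ∎

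In particular, $F$ preserves the componentwise order on $(x,w)$. A curve of slope $p=dx/dw>0$ is stretched by a factor $J$ and acquires a slope $p'$, where
$$J=m_{21}p+m_{22}\ge1+k(p+s),\qquad p'=\frac{m_{11}p+m_{12}}{J}.\tag{5}$$
Horizontal lines $y=\text{const}$ have $p=1$.

**Lemma 2.** *On all forward images of horizontal lines, $ks\le p\le K$ and $|d\log p/dw|\le K$. If the $n$-th image of an arc of such a curve has length $\ell_n$, then the logarithm of the $n$-step stretching factor $J_n$ varies by at most $K\ell_n$ on that arc.*

*Proof.* The bounds on $p$ follow from (4) and (5). Put $\vartheta=m_{12}/(m_{11}p+m_{12})$. Since $\det\le m_{11}$,
$$0\le\frac{\partial\log p'}{\partial\log p}=\frac{p\det}{(m_{11}p+m_{12})J}\le\frac{1-\vartheta}{J}.\tag{6}$$
If $|d\log p/dw|\le Q$, then Lemma 1 gives
$$|d\log p'/dw|\le(1-\vartheta)Q+K\vartheta+K(p+s)\le QJ,$$
provided $Q$ is large. As $dw'=J\,dw$, the bound $Q$ is preserved.

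It follows that $|d\log J/dw|\le K(p+s)\le K(J-1)$. So $\log J$ varies by at most $K(\ell_{j+1}-\ell_j)$ on the $j$-th image of the arc, and these bounds telescope. ∎

A *standard curve* is an arc of length between 1 and 2 that is a $C^1$ limit of arcs in forward images of horizontal lines. Lemma 2 passes to these limits. On a standard curve, $s$ varies by a bounded factor. The standard curves that meet a given set $\{s\ge\text{const}>0\}$ form a compact family, modulo integer translations.

Since $J\ge1$, the image of a standard curve can be cut into standard curves. Repeating this gives successively finer partitions $\mathcal P_n$ of the original curve. The map $F^n$ sends each element of $\mathcal P_n$ onto a standard curve with bounded distortion.

### C. The intermittent attractor

**Theorem 2.** *Let $F\in\mathcal U$. Suppose that $f$ has a repelling fixed point $q$ with $\phi(q)<0$, and that one of the following holds.*

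*(E) The map $f$ is uniformly expanding, and $\phi$ has positive mean for its absolutely continuous invariant measure.*

*(W) The map $f$ has a hyperbolic attracting cycle $P$ of period greater than one, it is uniformly expanding off the basin of $P$, and $\phi$ has positive mean on $P$.*

*Then there is an invariant probability measure $\nu$ on $\{y>0\}$ whose support $A$ in $M$ contains $N$. Almost every point with $y>0$ has $\omega$-limit set $A$ and time averages $\nu$. For every small threshold $s_*$, the $\nu$-probability of remaining in $\{s<s_*\}$ for $n$ steps lies between $ke^{-Kn}$ and $Ke^{-kn}$.*

Constants may now depend on $F$. We use two standard facts about $C^2$ circle maps [16]. An expanding map has an ergodic invariant measure equivalent to Lebesgue measure, whose entropy equals its Lyapunov exponent. A proper compact invariant set on which the map is uniformly expanding has measure zero. In both cases of the theorem, the Birkhoff averages of $\phi$ therefore converge Lebesgue-almost everywhere to a constant $\lambda>0$.

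Write $s_n=s\circ F^n$, and let $\mathbb P$ and $\mathbb E$ refer to normalized length on a standard curve $\gamma$. Call a standard curve *shallow* if it meets $\{s\ge s_1\}$ and *deep* otherwise. The threshold $s_1$ is fixed in the next proof.

**Lemma 3.** *There are $\theta,\eta>0$ such that, on every standard curve $\gamma$:*

*(i) $\sup_n\mathbb E\,s_n^{-\theta}<\infty$;*

*(ii) almost every point lands on a shallow curve infinitely often, so that $\sum s_n=\infty$;*

*(iii) if $\gamma$ is shallow, then $\mathbb P\big(\sum_{j<n}s_j<\eta n\big)\le Ke^{-kn}$, uniformly in $\gamma$.*

*Proof.* In case (W), choose an open neighbourhood $U$ of $P$ with $f(\bar U)\subset U$ and with $\bar U$ inside the basin. In case (E), let $U=\emptyset$. There is an $l$ such that $(f^l)'(x)>2$ whenever $x,\dots,f^lx\notin U$.

We first show that, on images of horizontal lines, $p\ge k$ wherever $x\notin U$. As $s\to0$ we have $m_{11}/m_{22}\to f'(x)$. So there is $s_0>0$ with two properties:

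- if $x\in U$ and $s\le s_0$, then $x'\in U$;
- the product of $m_{22}/m_{11}$ over $l$ steps is less than $1/2$ for any orbit segment staying in $\{x\notin U,\ s\le s_0\}$.

Suppose $x_n\notin U$. Go back to the step just after the last visit to $\{s>s_0\}$, or to time zero if there was none. At that step $p\ge k$ by (5), and from then until time $n$ the orbit avoids $U$. The inequality
$$1/p'\le K+(m_{22}/m_{11})/p$$
now keeps $1/p$ bounded, as claimed.

By Lemma 2, each standard curve therefore either projects into $\bar U$ or has $p\ge k$ throughout. Give it any probability density bounded by the distortion constant. In the first case the Birkhoff averages of $\phi$ converge uniformly. In the second, $x$ has bounded density on $\mathbb T$, and the averages converge in $L^1(\mathbb T)$. So there is an $n_0$, independent of the curve and density, for which $\sum_{j<n_0}\phi(f^jx)$ has mean at least 2.

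Choose $s_1$ so small that, on deep curves, this sum differs from $\log(s_{n_0}/s)$ by at most 1. Both $\log s$ and $\log s_{n_0}$ stay within a bounded distance of one constant on the curve. Expanding in a small $\theta>0$ gives
$$\mathbb E[s_{n+n_0}^{-\theta}\mid\mathcal P_n]\le(1-\theta/2)\,\mathbb E[s_n^{-\theta}\mid\mathcal P_n]$$
whenever the $n$-th curve is deep. When it is shallow, the left side is at most $K$. This proves (i). Since $s\le4$, iteration also gives
$$\mathbb P(\text{deep at times }n,n+n_0,\dots,n+jn_0\mid\mathcal P_n)\le K(1-\theta/2)^j\,\mathbb E[s_n^{-\theta}\mid\mathcal P_n].\tag{7}$$
This proves (ii).

By (7), the gaps between successive shallow times in $n_0\mathbb N$ have uniformly bounded conditional exponential moments. From a shallow start, the $j$-th such time $\tau_j$ thus satisfies $\mathbb Ee^{k\tau_j}\le K^j$. Markov's inequality, with $j$ a small multiple of $n$, gives (iii). ∎

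The function $F_1-dx$ is bounded on the lift. Hence
$$h=\lim_{n\to\infty}d^{-n}\,x\circ F^n$$
is continuous up to $y=0$ and preserves order. It satisfies $|h-x|\le K$, $h\circ F=d\cdot h$ and $h(x+1,y)=h(x,y)+1$.

**Lemma 4.** *The function $h$ is strictly increasing along standard curves. If $h(\xi)=h(\tilde\xi)$ and $|\xi-\tilde\xi|\le R$, then*
$$|F^n\xi-F^n\tilde\xi|\le K_R\exp\Big(-k_R\sum_{j<n}s_j(\xi)\Big).\tag{8}$$

*Proof.* Let $\beta$ be a subarc of a standard curve. By (4), the $x$-extent of $F^{n+1}\beta$ is at least $k\int_\beta s_nJ_n\,dw$. By (5) and Lemma 3(ii), $J_n\to\infty$ almost everywhere. By Lemma 3(i), $s_n$ exceeds a fixed positive number on at least half of $\beta$, for every $n$. The extent thus tends to infinity, so $h$ is not constant on $\beta$.

Now let $\xi\ne\tilde\xi$ have the same value of $h$, and let $(\Delta x_n,\Delta w_n)$ be the difference of their iterates. Suppose two iterates were ordered. Then the next two would be strictly ordered, and a short horizontal segment would lie between them in the order. This contradicts the first part. Hence $\Delta x_n$ and $\Delta w_n$ always have opposite signs. Because the determinant in (4) is positive, the signs do not flip, and we may assume $\Delta x_n<0<\Delta w_n$.

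The inequalities at time $n+1$ read
$$\frac{m_{12}}{m_{11}}\Delta w_n<|\Delta x_n|<\frac{m_{22}}{m_{21}}\Delta w_n.$$
Consequently
$$\Delta w_{n+1}<\frac{\det}{m_{11}}\Delta w_n\le(1-k\bar s_n)\Delta w_n .$$
The two orbits stay within distance $KR$, so $\bar s_n\ge e^{-KR}s_n(\xi)$. This gives (8). ∎

**Lemma 5.** *Let $X\subset M$ be a Borel set with $F^{-1}X=X$, and suppose that it contains every point whose orbit is asymptotic to an orbit in $X$. Then $X$ has zero length on all standard curves, or full length on all of them.*

*Proof.* Let $\gamma,\tilde\gamma$ be shallow. By compactness and Lemma 4, the lengths of their $h$-ranges are bounded above and below. So, for a fixed $n_1$, the $h$-range of an integer translate of $F^{n_1}\tilde\gamma$ contains that of $\gamma$. Matching values of $h$ defines an increasing homeomorphism $H$ from $\gamma$ onto an arc of this translate, with $|H\xi-\xi|\le K$.

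By Lemma 3(iii), there is a fixed $n_2$ such that
$$\mathcal G=\Big\{\xi\in\gamma:\ \sum_{j<n}s_j\ge\eta n\ \text{ for all }n\ge n_2\Big\}$$
has probability at least $3/4$. We claim that $|HZ|\ge k|Z|$ for every compact $Z\subset\mathcal G$, where $|\cdot|$ denotes length and $k$ is independent of the two curves.

Let $\delta_n$ be the absolute difference of the values of $\log p$ at $F^n\xi$ and $F^nH\xi$. Then $\delta_0\le K$. By (6) and Lemma 1,
$$\delta_{n+1}\le\frac{\delta_n}{1+ks_n}+K|F^n\xi-F^nH\xi|.$$
Together with (8), this gives $\delta_n\le K(n+1)\exp(-k\sum_{j<n}s_j)$. These bounds and (8) are uniformly summable on $\mathcal G$. Hence $J_n(H\xi)\le KJ_n(\xi)$ there.

Let $\beta\in\mathcal P_n$ contain $\xi\in\mathcal G$. Its first $n$ images have length at most 2, so the values of $s_j$ on $\beta$ are comparable for $j\le n$. Applying (8) to the endpoints of $\beta$ shows that $F^nH\beta$ has length between $1/2$ and 3 for large $n$. Lemma 2 then gives $|H\beta|\ge k|\beta|$.

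The unions of the closed elements of $\mathcal P_n$ that meet $Z$ decrease to $Z$, since $J_n\to\infty$ uniformly on $\mathcal G$. Their images under $H$ decrease to $HZ$. This proves the claim.

Suppose that $X$ has positive length on some standard curve. Martingale convergence, bounded distortion and Lemma 3(ii) give shallow curves on which $X$ has density arbitrarily close to 1. Take such a curve as $\gamma$, and take a compact $Z\subset\mathcal G\cap X$ with $|Z|\ge1/2$. By (8), $HZ\subset X$. Thus $X$ has density at least $k$ on every shallow curve $\tilde\gamma$.

If the complement of $X$ had positive length on some standard curve, it too would have density arbitrarily close to 1 on some shallow curve. This is impossible. ∎

*Proof of Theorem 2.* Let $\nu$ be a weak limit point of $n^{-1}\sum_{j<n}F^j_*\mathbb P$. It is invariant, and $\nu(N)=0$ by Lemma 3(i). By the same estimate, a fixed fraction of each average is carried by a fixed compact family of standard curves, with densities bounded below. Hence
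$$\nu\ge\int\mathrm{Leb}_\gamma\,d\varrho(\gamma)\tag{9}$$
for some nonzero measure $\varrho$ on that family. In particular, $A$ contains a standard curve and all its images.

Let $\psi$ be continuous on $M$. By Lemma 5, the upper and lower limits of its Birkhoff averages are each almost everywhere constant on standard curves, with constants independent of the curve. By (9) and Birkhoff's theorem, the two constants agree. By dominated convergence they equal $\int\psi\,d\nu$.

Horizontal circles are standard curves. Fubini's theorem therefore shows that almost every point has time averages $\nu$, and so its $\omega$-limit set contains $A$. Conversely, the images of a standard curve in $A$ realize every value of $h$ modulo 1. By (8) and Lemma 3(ii), almost every orbit is asymptotic to an orbit in $A$. Its $\omega$-limit set is thus exactly $A$.

We next show that $N\subset A$. The set $\{x:h(x,0)=h(q,0)\}$ is an interval on which $f$ acts, modulo 1, as an increasing homeomorphism. In case (E), expansion forces it to be a point. In case (W), if it were nontrivial it would meet the basin of $P$ and so contain $P$. This is impossible, since $P$ has period greater than one. Consequently, any nontrivial interval containing $q$ has a nontrivial $h$-range, and some image of it covers $N$.

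Take $\xi_q$ with $y>0$ on the stable manifold of the saddle $(q,0)$. Choose $\xi$ on an image of a standard curve in $A$ with $h(\xi)=h(\xi_q)$, after an integer translation. By (8), $s_n(\xi)\le Ks_n(\xi_q)\to0$. Continuity of $h$ then gives $F^n\xi\to(q,0)$.

The point $F^n\xi$ lies on a standard curve contained in $A$. Since $q\notin\bar U$, this curve has $p\ge k$ for large $n$. These curves accumulate on a nontrivial interval of $N$ containing $q$. As $A$ is closed and forward invariant, $N\subset A$.

For small $s_*$, any standard curve meeting $\{s<s_*\}$ is deep. The upper bound on laminar phases follows from (7) and Lemma 3(i). It passes to $\nu$ because the event is open.

For the lower bound, each curve in (9) has, after a bounded number of steps, a point $\xi$ as above, at bounded distance from $\xi_q$. Along these orbits $s_n\to0$ uniformly. An arc of length $e^{-Kn}$ containing $\xi$ stays within unit distance of its orbit for $n$ steps. Now use (9) and the invariance of $\nu$. ∎

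### D. Windows of periodicity

We now choose $T$ and $g$. Put
$$I=[-\tfrac1{100},\tfrac1{10}],\qquad I_0=[-\tfrac1{100},\tfrac1{100}],\qquad I_1=[-\tfrac1{200},-\tfrac1{400}].$$

**(T1)** On $[-\frac1{200},\frac1{10}]$, let $T(x)=x+x^2$. On the rest of $I$, let $0<T(x)-x\le10^{-4}$ and $T'(-\frac1{100})>1$. The variation of $\log T'$ on $I$ is less than $1/2$.

Suppose that $f$ is $C^2$-close to $T$ and that $v=f-\mathrm{id}$ is positive on $I$. Along an orbit in $I$, the mean value theorem gives $v(x_{j+1})=f'(z_j)v(x_j)$ with $z_j\in(x_j,x_{j+1})$. Therefore
$$e^{-1}\le(f^n)'(x_0)\,\frac{v(x_0)}{v(x_n)}\le e\qquad(x_0,\dots,x_n\in I).\tag{10}$$

We have $v\le2\cdot10^{-4}$ on $I_0$, while $v\ge0.008$ at the last point of the orbit in $I$. So a *passage*, from a point of $I_0$ to its first iterate beyond $I$, has derivative greater than 10. Passages starting in $I_1$ have derivative at most a constant $L\ge10$ that depends only on $T|_I$. Put $\tau=1/(10L)$.

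**(T2)** The interval $(0.1,0.11)$ contains disjoint closed intervals $S$ and $C$, and $C$ contains an interval $C_0$ with $|C_0|=|S|$. We require:

- $T'\ge\tau$ everywhere, $T'=\tau$ on $C_0$, and $T'>2/\tau$ on $S$;
- $T'>1$ outside the interiors of $I_0$ and $C$;
- $T(C)-1$ lies in the interior of $I_1$, and $|T(C)|<2\tau|C_0|$.

**(T3)** There are closed intervals $G_0\subset G$ near $1/2$ such that $T'>(2d/\tau)^4$ on $G$ and $|T(G_0)|>4$. Also $g<0$ on $G_0$, and $g>1$ outside the interior of $G$.

These conditions are compatible with (2). First arrange (T1) and (T2) by taking $S$, $C_0$ and $C\setminus C_0$ short, and make $T'>3$ outside $[-0.02,0.12]$. Take $g$ with values in $(1,2)$, with $g'=2$ on that interval and $g'>-1$ elsewhere. Then add to $T$ a smooth step of height 20 near $1/2$. The degree does not depend on the width of the step, so its slope can be made as large as required. Inside the step, $g$ can dip below zero and return without violating (2).

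Shrink $\mathcal U$ so that $f$ and $10\phi$ satisfy the strict inequalities in (T2) and (T3), with $f'>\tau/2$ everywhere and $f'<2\tau$ on $C_0$. Define
$$\Gamma(F)=\min_{|x|\le1/200}\big(f(x)-x\big).$$
The condition $\Gamma=0$ describes a nondegenerate saddle-node in $N$.

**Theorem 3.** *Let $F_\mu$ be any $C^4$ family in $\mathcal U$ with $\Gamma=0$ and $d\Gamma/d\mu>0$ at $\mu=0$. There are pairwise disjoint intervals $W_n,W_n'$, located at $\mu\asymp n^{-2}$ and of length at least $kn^{-3}$, such that $F_\mu$ is in–out intermittent on $W_n$, with $P$ of period $n$, and on–off intermittent on $W_n'$.*

*Proof.* Fix a small $\mu_0>0$ and a point $x_C\in C$. On the lift, set
$$\chi_n(\mu)=f_\mu^{n-1}\big(f_\mu(x_C)-1\big).$$
At $\mu=0$ this lies to the left of the saddle-node. At $\mu=\mu_0$ it lies to the right of $S\cup C$ for all large $n$. So there are intervals $W_n,W_n'\subset(0,\mu_0)$ that $\chi_n$ maps onto the open middle thirds of $C_0$ and $S$ respectively. They are pairwise disjoint, since they prescribe different times or places of exit from $I$.

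We have $L|f(C)|<|C_0|/5$. Hence $f^n$ maps all of $C$ into the interior of $C_0$ when $\mu\in W_n$, and into the interior of $S$ when $\mu\in W_n'$.

For $\mu\in W_n$, we have $(f^n)'\le2\tau L=1/5$ on $C_0$. Thus $C$ is attracted to a cycle $P$ of period $n$. An orbit that avoids $C$ splits into passages and single steps with $f'\ge1+k$. For fixed $\mu$ the passages have bounded duration, so $f$ is uniformly expanding off the basin of $P$.

For $\mu\in W_n'$, a step from $C$ is followed by a passage and then by a step from $S$. This block has derivative greater than $(\tau/2)\cdot10\cdot(2/\tau)=10$. Hence $f$ is uniformly expanding.

Let $\nu_0$ be the invariant measure on $P$ in the first case, and the absolutely continuous invariant measure in the second. Its Lyapunov exponent is at most $\log d$, since it is either negative or equal to the entropy. By (T3),
$$\log d\ge\int\log f'\,d\nu_0\ge4\nu_0(G)\log(2d/\tau)+\log(\tau/2).$$
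So $\nu_0(G)\le1/4$, and $10\int\phi\,d\nu_0\ge\frac34-\frac24>0$.

The image $f(G_0)$ covers $G_0$ at least twice. Thus $G_0$ contains an expanding Cantor set $\Lambda$ conjugate to the full two-shift, and in particular a repelling fixed point. Since $\phi<0$ on $\Lambda$, this set is transversely attracting. Theorem 2 now gives both types of intermittency.

It remains to estimate the intervals. On $I$ we have $v\asymp\mu+(x-x_\mu)^2$, where $x_\mu$ is the minimum point of $v$. Also, $v$ varies by a bounded factor on each $[x_j,x_{j+1}]$. For $\mu\in W_n\cup W_n'$, summing along the passage and using (10) gives
$$n\asymp\int_I\frac{dx}{v}\asymp\mu^{-1/2},\qquad |\chi_n'(\mu)|\le K\sum_j\frac1{v(x_j)}\le K\int_I\frac{dx}{v^2}\le Kn^3 .$$
As $\chi_n$ covers an interval of fixed size, $|W_n|$ and $|W_n'|$ are at least $kn^{-3}$. ∎

Since $\sum_{j\ge n}j^{-3}\asymp n^{-2}$, both unions of intervals have positive lower density at $\mu=0$.

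### E. The ODE model

Write $\mathbf c=(c_1,c_2,c_3)\in\mathbb C^3\cong\mathbb R^6$ and $N=\{c_3=0\}$. Call a vector field *symmetric* if it is odd and commutes with $c_3\mapsto-c_3$.

**Lemma 6.** *There are a smooth symmetric field $V_*$, a ball, and $\mu_0>0$ with the following property. Every symmetric family that is $C^7$-close to $V_*(\mathbf c)+\mu\mathbf c$ on the ball, jointly in $\mathbf c$ and $|\mu|\le\mu_0$, has the windows described in Theorem 3, accumulating at some $\mu_*$.*

*Proof. Suspension.* Add variables $z\in\mathbb C$ and $y_2\in\mathbb R$, each of modulus at most 1. Extend (3) to a map $\hat F_*$ by
$$z'=\tfrac12e^{2\pi i\hat x}+\delta e^{2\pi ij\hat x}z,\qquad y_2'=\delta y_2,\qquad \hat x=x+y^2,$$
where $\delta$ is small and $j$ is an integer. The map $\hat F_*$ is the composition of the embedding $(x,y)\mapsto(x+y^2,ye^{-y^2/10})$ with a solenoid embedding that multiplies $y$ and $y_2$ by positive factors. The first map and these factors can be deformed to the identity through embeddings, preserving the reflection $(y,y_2)\mapsto-(y,y_2)$.

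The solenoid map sends the core of the solid torus to a $(d,1)$ torus knot, which is unknotted. For the value of $j$ that matches the framings, it is isotopic in $\mathbb R^3$ to the standard inclusion.

Isotopy extension, followed by averaging over the reflection, gives a flow on $S^1\times\mathbb R^3\times\mathbb R^2$ with return map $\hat F_*$. Embed a bounded part of $S^1\times\mathbb R^3$ in an open half-space of $\mathbb R^4$, cut off, and extend oddly. This defines $V_*$.

*Reduction to the plane.* We use the $C^r$ section theorem [17]. A $C^r$ bundle map that contracts fibres by a factor $k_0$, and covers an overflowing diffeomorphism whose inverse has Lipschitz constant $K_0\ge1$, has a unique invariant section. This section is $C^r$ if $k_0K_0^r<1$.

Apply the theorem with $r=6$ to the pull-back of planes close to the $(z,y_2)$ directions, on a slightly enlarged cross-section. Treat $\mu/\mu_0$ as an additional base variable. Here $k_0=O(\delta)$, while $K_0$ is bounded independently of $\delta$.

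For small $\delta$, every return map $\hat F$ that is $C^7$-close to $\hat F_*$ therefore has a $C^6$ strong stable foliation. Uniform $C^6$ bounds and $C^0$ continuity make it depend continuously on $\hat F$ in $C^5$. By uniqueness it respects the reflection. Projection $\pi$ along its leaves onto $\{z=y_2=0\}$ gives a quotient family in $\mathcal U$.

The conclusions of Theorem 3 lift to $\hat F$. Since the leaves are uniformly contracted, $\nu$ has a unique invariant lift, whose support is
$$\hat A=\bigcap_n\hat F^n(\pi^{-1}A).$$
The projection $\pi$ is a $C^1$ submersion, so almost every orbit on the side of $A$ has this lift as its time average. Its $\omega$-limit set contains $\hat A$. That set is also invariant and projects into $A$, so it equals $\hat A$.

Because $A$ contains the invariant circle, $\hat A$ contains the maximal invariant set within $N$. The sets $P$ and $\Lambda$ lift to a periodic orbit and a horseshoe in $N$. Their additional multipliers are $O(\delta)$ per step. Suspending gives the same statements for the flow.

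*Transversality.* It remains to arrange that $V_*+\mu\mathbf c$ crosses $\Gamma=0$ with nonzero speed. For a perturbation $V_*+\mu W$, this speed is the usual saddle-node integral
$$\ell(W)=\oint\omega\cdot W\,dt,$$
where $\omega\neq0$ is the adjoint solution along the saddle-node orbit in $N$.

The radial field $R(\mathbf c)=\mathbf c$ is transverse to this closed orbit along some arc. Choose $W$ supported near the arc with $\ell(W)\ne0$. Then choose a field $\Xi$ on $N$, supported near the arc and vanishing on the orbit, with $D\Xi\cdot R=W$ along the orbit. For $\Theta_t=\mathrm{id}+t\Xi$, extended symmetrically,
$$\ell(\Theta_t^*R)=\ell(R)-t\,\ell(W)+O(t^2).$$
This is nonzero for some small $t$. Replace $V_*$ by $(\Theta_t)_*V_*$. The crossing is then transverse, and it persists under perturbation of the family. Theorem 3 applies, after translating $\mu$ and reversing its sign if necessary. ∎

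### F. The PDE model and its truncations

Put $\alpha=\mathrm{Id}+\varepsilon\alpha_1$ and $D=1+\varepsilon\mu$. Equation (1) becomes
$$\partial_t\mathbf B=\mathcal L\mathbf B+\varepsilon\nabla\times\big(\mu\mathbf B+D\alpha_1(\mathbf r,\mathbf B)\mathbf B\big),\qquad\mathcal L=\nabla\times{}+\Delta.\tag{11}$$
The operator $\mathcal L$ is self-adjoint, with eigenvalues $\pm|\mathbf n|-|\mathbf n|^2$ for $\mathbf n\in\mathbb Z^3\setminus\{0\}$. Its kernel is six-dimensional, and the rest of its spectrum lies at or below $\sqrt2-2$.

The kernel consists of the Beltrami fields $Y(\mathbf r)\mathbf c$. Such a field is the sum over $j=1,2,3$ of the fields with
$$B_j=0,\qquad B_{j+1}+iB_{j+2}=c_je^{-ir_j},$$
where indices are cyclic. The shift $r_3\mapsto r_3+\pi$ acts as $c_3\mapsto-c_3$. With $\langle\cdot\rangle$ denoting the spatial mean, we have $\langle Y^TY\rangle=\mathrm{Id}$. Define
$$V_{\alpha_1}(\mathbf c)=\big\langle Y^T\alpha_1(\mathbf r,Y\mathbf c)\,Y\mathbf c\big\rangle .$$

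**Lemma 7.** *As $\alpha_1$ ranges over smooth tensors that are even in $\mathbf B$ and $\pi$-periodic in $r_3$, the fields $V_{\alpha_1}$ are $C^7$-dense among symmetric fields on any ball.*

*Proof.* Averaging $\alpha_1$ over the shift symmetrizes $V_{\alpha_1}$. So it suffices to drop the periodicity condition and approximate all odd fields.

For $\mathbf a,\mathbf b\in\mathbb R^3$, take $\alpha_1$ to be $\mathbf b\mathbf a^T\sin(\mathbf a\cdot\mathbf B)/(\mathbf a\cdot\mathbf B)$ times a bump function concentrating at $\mathbf r$. The closure of our linear space of fields then contains
$$Y(\mathbf r)^T\mathbf b\;\sin\big(Y(\mathbf r)^T\mathbf a\cdot\mathbf c\big),\qquad\text{where }\ (Y(\mathbf r)^T\mathbf a)_j=e^{ir_j}(a_{j+1}+ia_{j+2}).$$

Let $\mathcal O$ be the nonempty open set of $\zeta\in\mathbb C^3$ for which the equations $|\zeta_j|^2=a_{j+1}^2+a_{j+2}^2$ have a real solution with all $a_j\ne0$. Fix $\zeta\in\mathcal O$. For every choice of signs of the $a_j$, there is an $\mathbf r$ with $Y(\mathbf r)^T\mathbf a=\zeta$. Taking $\mathbf b=(0,0,a_3)$ gives
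$$Y(\mathbf r)^T\mathbf b=\Big(\frac{a_3^2+ia_2a_3}{|\zeta_1|^2}\zeta_1,\ \frac{a_3^2-ia_1a_3}{|\zeta_2|^2}\zeta_2,\ 0\Big).$$
As the signs of $a_1$ and $a_2$ vary, the real span of these vectors contains
$$(i\zeta_1,0,0),\qquad(0,i\zeta_2,0),\qquad(\zeta_1/|\zeta_1|^2,\ \zeta_2/|\zeta_2|^2,\ 0).$$
Together with the analogous vectors obtained by cycling the indices, they span $\mathbb R^6$. The closure thus contains $\mathbf e\sin(\zeta\cdot\mathbf c)$ for all $\mathbf e\in\mathbb R^6$ and $\zeta\in\mathcal O$.

A continuous functional annihilating these fields is a compactly supported distribution whose sine transform vanishes on $\mathcal O$. By analyticity the transform vanishes identically, so the functional annihilates every odd field. The Hahn–Banach theorem completes the proof. ∎

*Proof of Theorem 1.* Use Lemma 7 to fix $\alpha_1$ with $V_{\alpha_1}$ close to $V_*$. The nonlinearity in (11) is smooth from $H^2$ to $H^1$. Cut it off, using the $H^2$ norm, outside a ball containing a neighbourhood of the kernel fields that correspond to the ball of Lemma 6.

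We apply the centre manifold theorem for a small nonlinearity with bounded derivatives [18]. For small $\varepsilon$, it gives a unique exponentially attracting invariant graph over $\ker\mathcal L$, whose $C^7$ norm is $O(\varepsilon)$ jointly in $(\mathbf c,\mu)$. By uniqueness the graph respects the symmetries.

The curl is self-adjoint and acts as the identity on $\ker\mathcal L$. In the slow time $\varepsilon t$, the flow on the graph is therefore
$$\dot{\mathbf c}=\mu\mathbf c+V_{\alpha_1}(\mathbf c)+O_{C^7}(\varepsilon).$$
For small $\varepsilon$, Lemma 6 applies and gives (i)–(iii) with $D_*=1+\varepsilon\mu_*$.

The constants depend only on the spectral gap and on bounds for finitely many derivatives of $\alpha_1$. Galerkin projections commute with $\mathcal L$ and the symmetries, retain $\ker\mathcal L$, and do not increase Sobolev norms. The same argument, with the same $\varepsilon$, therefore covers every truncation. It also covers all sufficiently small perturbations of $\alpha_1$. ∎

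## III. Discussion

Theorem 1 shows that the infinite sequence of in–out windows anticipated in [3] occurs in PDE and ODE dynamo models, with the dynamo number as the only varying parameter. It does not rely on the conjecture of [4].

The windows arise because an unfolding saddle-node in $N$ repeatedly changes where trajectories are reinjected. The dynamics in $N$ then switches between a periodic attractor and a hyperbolic chaotic one. Throughout these changes, the order-preserving feedback keeps the unstable curves of the full system unfolded. By Theorem 3, the sequence appears in every family that crosses the surface $\Gamma=0$ transversely within $\mathcal U$.

The result has limits. Our dynamos are periodic in space and have a specially constructed $\alpha$ tensor, so we have not verified the particular axisymmetric models or parameter values of [3]. We prove that the windows have positive density at $D_*$, but not that they are dense in an interval. For laminar phases we obtain two-sided exponential bounds, which is less than the two-term scaling law of [2,3]. Finally, our argument needs the map on $N$ to have no critical points. Windows of logistic type, where unstable curves can fold, require a different method.
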